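\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[A finite test for first-order rigidity]{A finite test of optimal size for the first-order rigidity of a crystal framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order rigidity of a crystal framework in $\bR^d$ is shown to be decided by a single finite patch, and the necessary size of this patch is determined asymptotically. If $w_i$ bars per cell cross the $i$th face of the unit cell then the optimal radius is $(1+o(1))w_1\cdots w_d$ as $\min w_i\to\infty$. More generally, for a finite-dimensional flex space, the dimension plus the penetration depth of non-extendable flexes is at most the volume of a zonotope plus a surface term. The dimension alone is at most the volume, in unit cells, of the zonotope of the bar vectors, and this bound is attained for every $d$. No genericity is assumed.
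\end{abstract}

\maketitle

\section{Introduction}
Let $\cC$ be a crystal framework in $\bR^d$, with $d\geq 2$, and let $\cF(\cC)$ be the space of all its complex first-order flexes, with no condition of periodicity or growth. Kastis and Power \cite{kas-pow} proved that $\cC$ is first-order rigid precisely when it has no nontrivial factor-periodic flex and no nontrivial flexible lattice periodic flex. They also proved that $\cF(\cC)$ has finite dimension precisely when the geometric flex spectrum of \cite{bad-kit-pow} is finite. Both theorems are qualitative. The first involves the rank of a transfer function at every point of $\bC_*^d=(\bC\setminus\{0\})^d$, and the second does not estimate the dimension.

A finite rank condition is known for flexible lattice rigidity (Borcea and Streinu \cite{bor-str}), and an effective criterion is known for ultrarigidity (Malestein and Theran \cite{mal-the}), but these properties concern only periodic flexes. For unrestricted flexes the closest result is the principle of Kitson and Power \cite{kit-pow} that a countable framework is infinitesimally rigid when, and only when, each finite part is rigid relative to some larger finite part. It gives no bound on the larger part.

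We strengthen both theorems of \cite{kas-pow} to sharp quantitative statements. To a motif we attach the volume $V$ of a lattice zonotope and a surface term $\sigma$. Theorem \ref{t:rigid} shows that first-order rigidity is decided on one patch, of radius $V+c_d\sigma$. This follows from the inequality
\[
\dim\cF(\cC)+\rho(\cC)\leq V+c_d\sigma
\]
of Theorem \ref{t:depth}, which holds whenever the dimension is finite. Here $\rho(\cC)$ measures how far from the boundary of a patch one must go before its flexes agree with flexes of the whole crystal. Either summand can account for the whole of the leading term $V$ (Theorems \ref{t:dim} and \ref{t:sharp}), and for $d\geq5$ the corresponding bound on $\rho(\cC)$ fails in the infinite-dimensional case.

The problem is one of effective membership in a module over the Laurent polynomial ring. For ideals there are the sharp degree bounds of Koll\'ar \cite{kol} and Jelonek \cite{jel} (see also \cite{li}) and sparse bounds such as those of \cite{her}, \cite{som}, \cite{wul}. One may apply such results to the maximal minors of the transfer function, but this loses a factor depending on $d$. For instance, the multidegree bound of Ein and Lazarsfeld \cite[Example 2]{ein-laz} carries the factor $(d+1)!$. We use their method only away from a finite set, where it contributes to the surface term. The leading term is obtained without loss from a deformation of the Buchsbaum--Rim complex, whose torsion is controlled by a local cohomology argument modelled on Koll\'ar's. This is the subject of Section \ref{s:modules}, which applies to general systems of difference equations. The extremal frameworks are built in Section \ref{s:examples}.

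\section{Preliminaries}
A \emph{crystal framework} is a bar-joint framework in $\bR^d$, with distinct joints, which is invariant under translation by linearly independent vectors $a_1,\dots,a_d$ and has finitely many translation classes of joints and bars. Fix a \emph{motif}, that is, sets $F_v$ and $F_e$ of representatives of these classes, and let $n=|F_v|$. For $v\in F_v$ and $k\in\bZ^d$ the joint $(v,k)$ has position $p(v,k)=p(v)+\sum k_ia_i$. The $n$ joints with a given $k$ form the \emph{cell} $k$.

\subsection{Gains and cut numbers}
The translates of a bar $e\in F_e$ join $(v,k)$ to $(v',k+\gamma_e)$, where $\gamma_e\in\bZ^d$ is the \emph{gain} of $e$. With $p(e)=p(v',\gamma_e)-p(v,0)$, a $\bC^d$-valued velocity field $u$ lies in $\cF(\cC)$ if
\begin{equation}\label{e:flex}
p(e)\cdot\big(u(v,k)-u(v',k+\gamma_e)\big)=0,\qquad e\in F_e,\ k\in\bZ^d.
\end{equation}
The \emph{rigid motion flexes} are the restrictions of the maps $x\mapsto Sx+b$ with $S$ skew-symmetric, and $\cC$ is \emph{first-order rigid} if there are no other flexes. The \emph{geometric flex spectrum} $\Gamma(\cC)$ is the set of $\omega\in\bC_*^d$ for which some nonzero flex satisfies $u(v,k)=\omega^ku(v,0)$. A flex is \emph{flexible lattice periodic} if $u(v,k)=u(v,0)+Ak$ for some matrix $A$.

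\begin{defn}
The \emph{cut numbers} of the motif are $w_i=\sum_{e\in F_e}|\gamma_{e,i}|$, for $1\leq i\leq d$. Its \emph{volume} and \emph{surface term} are
\[
V=\sum_{\substack{S\subseteq F_e\\ |S|=d}}|\det(\gamma_e)_{e\in S}|,\qquad
\sigma=\sum_{i=1}^d\prod_{j\neq i}w_j .
\]
\end{defn}

Thus $w_i$ counts the bars, per cell, which pass from the cells with $k_i\leq0$ to those with $k_i>0$. The number $V$ is the volume of the zonotope $\sum_e[0,\gamma_e]$, which fits in a box with sides $w_i$, and so $V\leq w_1\cdots w_d$. We put $w=\max w_i$ and fix the constants
\[
c_d=d+1+2^{d+1}(d+1)^2(d-1)!,\qquad \kappa_d=3^{d-1}+d .
\]

\subsection{Patches and depth}
A \emph{box} $P\subset\bZ^d$ is a product of nonempty finite intervals, and $P^{+r}=P+\{-r,\dots,r\}^d$. The \emph{patch} $\cC(P)$ is the finite subframework induced by the cells in $P$. We write $P_0=\{0,1\}^d$.

\begin{defn}
The \emph{depth} $\rho(\cC)$ is the infimum of the integers $r\geq0$ such that, for every box $P$, every flex of $\cC(P^{+r})$ agrees on $\cC(P)$ with a flex of $\cC$. We say that $\cC$ is \emph{rigid at radius $r$} if every flex of $\cC(P_0^{+r})$ restricts to a rigid motion flex of $\cC(P_0)$.
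\end{defn}

\section{The main results}
In the first theorem the equivalence of (i) and (ii) is due to Kastis and Power \cite{kas-pow}. It is included for comparison and is not used below.

\begin{thm}\label{t:rigid}
For a crystal framework $\cC$ in $\bR^d$, with any choice of motif, the following are equivalent.

(i) $\cC$ is first-order rigid.

(ii) $\Gamma(\cC)=\{(1,\dots,1)\}$ and every flexible lattice periodic flex is a rigid motion flex.

(iii) $\cC$ is rigid at radius $V+c_d\sigma$.
\end{thm}

\begin{thm}\label{t:depth}
If $\cF(\cC)$ is finite-dimensional then $\dim\cF(\cC)\leq V$ and
\[
\dim\cF(\cC)+\rho(\cC)\leq V+c_d\sigma .
\]
\end{thm}

The dimension bound has a form which does not depend on the motif.

\begin{thm}\label{t:dim}
If $\cF(\cC)$ is finite-dimensional then
\[
\dim\cF(\cC)\leq\frac{1}{|\det(a_1,\dots,a_d)|}\sum_{\substack{S\subseteq F_e\\ |S|=d}}|\det(p(e))_{e\in S}| .
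\]
Equality holds for every crystal framework whose motif has one joint and $2d-1$ bars, any $d$ of which are linearly independent.
\end{thm}

\begin{thm}\label{t:sharp}
(a) For any integers $w_1,\dots,w_d>\kappa_d$ there is a first-order rigid crystal framework in $\bR^d$ with these cut numbers which is not rigid at any radius less than $\prod_i(w_i-\kappa_d)$. Its gains lie in $\{-1,0,1\}^d$ and $n=O_d(w)$.

(b) For $d\geq5$ and every $N\geq1$ there is a crystal framework in $\bR^d$ with $V+\sigma=O_d(N^2)$ and depth at least $N^{d-2}$.
\end{thm}

Part (b) shows that the bound on the depth does not extend to all crystal frameworks. Part (a) has the following consequence.

\begin{cor}\label{c:optimal}
Let $r(w_1,\dots,w_d)$ be the least radius at which all first-order rigid crystal frameworks with cut numbers $w_1,\dots,w_d>\kappa_d$ are rigid. Then
\[
w_1\cdots w_d-\kappa_d\sigma\ \leq\ r(w_1,\dots,w_d)\ \leq\ w_1\cdots w_d+c_d\sigma .
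\]
For frameworks with at most $n$ joints per cell and gains in $\{-1,0,1\}^d$, the corresponding least radius has order exactly $n^d$ as $n\to\infty$.
\end{cor}

\subsection{Examples and remarks}
For the triangular lattice both sides of the inequality in Theorem \ref{t:dim} equal $3$. The square grid with a diagonal in alternate squares has bar vectors $(1,0)$, $(1,0)$, $(0,1)$, $(0,1)$, $(1,1)$ and a cell of area $2$. The bound is $8/2=4$, which is the dimension found in \cite[Section 3.2]{kas-pow}.

\begin{rem}
Condition (iii) of Theorem \ref{t:rigid} says that the rank of one finite rigidity matrix is unchanged when all pairs of joints of $\cC(P_0)$ are joined by bars. For fixed $d$ these matrices have size polynomial in $n$ and $w$.
\end{rem}

\begin{rem}
Some error term is needed in Theorem \ref{t:depth}. Indeed the triangular lattice has $\dim\cF(\cC)=V$, and it has positive depth since a single row of joints is flexible. We have not tried to optimise $c_d$, and we do not determine the second-order term in Corollary \ref{c:optimal}. We also leave open whether the depth bound holds for infinite-dimensional flex spaces when $d\leq4$.
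\end{rem}

\section{Finite-dimensional shift-invariant subspaces}\label{s:modules}
Let $R=\bC[z_1^{\pm1},\dots,z_d^{\pm1}]$. The space of functions $y:\bZ^d\to\bC^m$ is the linear dual of $R^m$, where $z^k$ in the $j$th coordinate pairs with $y$ to give $y_j(k)$. A subspace $\cL\subset R^m$ is thus a system of difference equations, and its solution space is the dual of $R^m/R\cL$.

Fix nonempty sets $A_j\subseteq\prod_{i=1}^d\{0,\dots,b_{ji}\}$, for $1\leq j\leq m$, and let $\cM$ be the space of elements of $R^m$ whose $j$th coordinate is supported in $A_j$ for each $j$. In this section $w_i=\sum_jb_{ji}$, with $w$ and $\sigma$ defined from these numbers as before. We assume that all $w_i\geq1$, so that $w\leq\sigma$. Put $\nu=m+d-1$ and
\[
V=\nu!\,\operatorname{vol}_\nu\Big(\operatorname{conv}\bigcup_j A_j\times\{\epsilon_j\}\Big),
\]
where $\epsilon_1,\dots,\epsilon_m$ are the vertices of the standard simplex in $\bR^{m-1}$.

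\begin{thm}\label{t:module}
Let $\cL\subseteq\cM$ be a subspace for which $\mu=\dim R^m/R\cL$ is finite. Then $\mu\leq V$. Moreover, with $r=V-\mu+(c_d-1)\sigma$, every element of $R\cL$ supported in a box $P$ lies in $\sum_{k\in P^{+r}}z^k\cL$.
\end{thm}

\subsection{Tools from commutative algebra}
We use the following standard results. A bar over an ideal denotes integral closure.

(A) \emph{Brian\c con--Skoda} \cite{lip-sat}. An ideal $I$ of a regular local ring of dimension $\delta\geq 1$ satisfies $\overline{I^\delta}\subseteq I$.

(B) \emph{The Buchsbaum--Rim complex} \cite[Theorem A2.10]{eis}. A map $\cO^\nu\to E$ to a vector bundle of rank $m$ is the first differential of a complex $0\to K_d\to\dots\to K_1\to K_0$, compatible with base change. Here $K_0=E$, $K_1=\cO^\nu$, and for $q\geq2$ the term $K_q$ is a sum of copies of $(\operatorname{Sym}^{q-2}E\otimes\det E)^*$. The ideal of maximal minors annihilates all of its homology. Where this ideal has grade at least $d$ the complex resolves the cokernel.

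(C) \emph{Kushnirenko's theorem} \cite{kus}. A general system of $\nu$ Laurent polynomials with a common finite support $A\subset\bZ^\nu$ has $\nu!\operatorname{vol}(\operatorname{conv}A)$ zeros in $\bC_*^\nu$.

(D) If a finite-dimensional space of sections generates a bundle of rank $m$ on a variety of dimension at most $d$, possibly reducible, then $\nu$ general members generate it outside a finite set. This is the usual incidence count, as the $m\times\nu$ matrices of rank less than $m$ have codimension $d$.

\begin{lem}\label{l:generic}
There is a nonempty Zariski open set $\Omega\subseteq\cM^\nu$ such that $R^m/\sum_jRg_j$ has dimension $V$ for all $(g_1,\dots,g_\nu)\in\Omega$.
\end{lem}

\begin{proof}
Regard $(f_1,\dots,f_m)\in\cM$ as the section $\sum f_j(z)\eta_j$ of $\cO(1)$ on the $\nu$-dimensional variety $\bC_*^d\times\bP^{m-1}$. This linear system has no base points. By Bertini's theorem the zero scheme of $\nu$ general members is finite and reduced and misses the hyperplanes $\eta_j=0$. By (C) it has $V$ points. This scheme is $\operatorname{Proj}\operatorname{Sym}M$, where $M$ is the quotient module in question. Since its fibres over $\bC_*^d$ are finite, $M$ is locally cyclic. Hence the scheme is $\operatorname{Spec}(R/\operatorname{Ann}M)$, and its length is $\dim M$.
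\end{proof}

The next lemma is a form of the argument of Koll\'ar \cite{kol}.

\begin{lem}\label{l:acyclic}
Let $0\to K_d\to\dots\to K_0$ be a complex of vector bundles on a smooth variety of dimension $d+1$, with homology sheaves $\cH_q$. Let $\cT\subseteq\cH_0$ be a coherent subsheaf and $s$ a section of a line bundle. If $s^\beta$ annihilates $\cT,\cH_1,\dots,\cH_d$ outside a finite set then $s^{2^d\beta}$ annihilates them everywhere.
\end{lem}

\begin{proof}
Localise at a point of the finite set, with maximal ideal $\mathfrak m$, and consider the spectral sequence
\[
E_2^{j,-q}=H^j_{\mathfrak m}(\cH_q)\ \Longrightarrow\ \mathbb H^{j-q}_{\mathfrak m}(K).
\]
A free module has local cohomology only in degree $d+1$, and $K$ has length $d$, so the limit vanishes in degrees at most $0$. No differential enters the column $j=0$. Hence, for $q\geq0$, the module $H^0_{\mathfrak m}(\cH_q)$ has a filtration with one factor for each $q'$ with $q<q'\leq d$, this factor being a subquotient of $H^{q'-q+1}_{\mathfrak m}(\cH_{q'})$.

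By hypothesis $s^\beta\cH_q\subseteq H^0_{\mathfrak m}(\cH_q)$ for $q\geq1$. Since $1+\sum_{q<q'\leq d}2^{d-q'}=2^{d-q}$, descending induction shows that $s^{2^{d-q}\beta}\cH_q=0$. The same step with $q=0$ applies to $\cT$.
\end{proof}

\subsection{Estimates at infinity}
Let $X=(\bP^1)^d$, and let $s$ be the section of $\cO(2,\dots,2)$ which defines the reduced divisor $\Delta=X\setminus\bC_*^d$. Then $\cM$ is a space of sections of
\[
E=\bigoplus_{j=1}^m\cO(b_{j1},\dots,b_{jd}),\qquad\text{and}\qquad L:=\det E=\cO(w_1,\dots,w_d).
\]
Let $\cL$ be as in Theorem \ref{t:module} and let $I$ be the ideal sheaf of maximal minors of $\cL\otimes\cO_X\to E$. Its zero set meets $\bC_*^d$ in a finite set, and $I\otimes L$ is globally generated. Put
\[
\alpha=(d-1)!\,\sigma,\qquad\beta=(d+1)\alpha,\qquad\theta=2^{d+1}\beta .
\]
The following computation is adapted from Ein and Lazarsfeld \cite{ein-laz}.

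\begin{lem}\label{l:closure}
Outside a finite subset $\Sigma$ of $X$ we have $s^\alpha\in\overline I$.
\end{lem}

\begin{proof}
Let $\pi:Y\to X$ be the normalised blow-up of $I$. Write $I\cO_Y=\cO_Y(-F)$ and $F=\sum r_DD$, so that $\overline I=\pi_*\cO_Y(-F)$. Let $H=\cO(1,\dots,1)$, and suppress pull-backs. The class $G=L-F$ is globally generated and $\pi$-ample. If $\pi(D)$ has dimension $j\geq1$ then $D\cdot G^{d-1-j}H^j\geq1$. As $G$, $L$, $H$ and $L-H$ are nef and $L-G$ is effective,
\[
r_D\leq F\cdot G^{d-1-j}H^j\leq L\cdot G^{d-1-j}H^j\leq L^{d-j}H^j\leq L^{d-1}H=\alpha .
\]
Also $\pi(D)\subseteq\Delta$ for such a component, and so $s^\alpha$ vanishes along $D$ to order at least $r_D$. Let $\Sigma$ consist of the images of the remaining components.
\end{proof}

We now introduce a parameter $t\in\bC$ and the space $\cV=\cL\oplus t\cM$ of sections of $E$ on $X\times\bC$. For $g\in\cV^\nu$ let $I_g$ be the ideal sheaf of maximal minors of $g:\cO^\nu\to E$.

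\begin{lem}\label{l:family}
For general $g\in\cV^\nu$ we have $s^\beta\in I_g$ at all but finitely many points of $\Delta\times\bC$.
\end{lem}

\begin{proof}
Let $J$ be the ideal sheaf of maximal minors of $\cV\otimes\cO\to E$. It contains the pull-back of $I$. Choosing one element from each $A_j$ gives a minor which is $t^m$ times a monomial section of $L$, and this monomial divides $s^w$. Since $w\leq\alpha$, it follows that $s^\alpha\in\overline J$ outside $\Sigma\times\{0\}$.

Let $\pi:Y\to X\times\bC$ be the blow-up of $J$. Locally on $Y$ one maximal minor divides all the others. By Cramer's rule the image $E'$ of $\cV\otimes\cO_Y\to\pi^*E$ is therefore locally free of rank $m$. As $Y$ is irreducible of dimension $d+1$, the set $\pi^{-1}(\Delta\times\bC)$ has dimension $d$. By (D), a general $g$ generates $E'$ at all but finitely many points of this set, and where it does so $I_g\cO_Y=J\cO_Y$.

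Thus, for all but finitely many $x\in\Delta\times\bC$, this equality holds along the whole fibre $\pi^{-1}(x)$. Since $\pi$ is proper and birational, $I_g$ and $J$ have the same integral closure at such a point. After discarding $\Sigma\times\{0\}$ we have $s^\alpha\in\overline{I_g}$ at $x$, and (A) gives $s^{(d+1)\alpha}\in I_g$.
\end{proof}

\subsection{A flat limit}
Evaluation at $t=0$ maps $\cV$ onto $\cL$, and evaluation at $t=1$ maps $\cV$ onto $\cM$. We may therefore fix $g$ as in Lemma \ref{l:family} such that also $g(1)\in\Omega$ and, by (D), the tuple $g(0)=(f_1,\dots,f_\nu)\in\cL^\nu$ has
\[
\mu':=\dim R^m\Big/\sum_jRf_j<\infty .
\]
Evidently $\mu\leq\mu'$. Let $K^0$ be the Buchsbaum--Rim complex of $g(0)$ on $X$.

\begin{lem}\label{l:limit}
We have $\mu'\leq V$. The sheaves $\cH_q(K^0)$, for $q\geq1$, are annihilated by $s^\theta$, and the sections of $\cH_0(K^0)$ supported in $\Delta$ are annihilated by $s^{V-\mu'+\theta}$.
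\end{lem}

\begin{proof}
The set $U=\{0\}\cup\{t:g(t)\in\Omega\}$ is cofinite in $\bC$. Let $K$ be the Buchsbaum--Rim complex of $g$ on $X\times U$, with homology $\cH_q$. Let $\cT\subseteq\cH_0$ be the subsheaf of sections supported in $\Delta\times U$, and put $\cG=\cH_0/\cT$.

In $\bC_*^d\times U$ the zero set of $I_g$ has finite fibres over $U$, and so has codimension at least $d$. By (B), $K$ is a resolution on this open set. There $\cH_0$ has projective dimension at most $d$, and so it has no closed associated point. Consequently the associated points of $\cG$ are the generic points of curves which dominate $U$ and are not contained in $\Delta\times U$. Thus $\cG$ is flat over $U$, with support finite over $U$, and all of its fibres have the same length. A general fibre is supported in $\bC_*^d$, so this length is $V$ by Lemma \ref{l:generic}. The part of the fibre $\cG/t\cG$ supported in $\bC_*^d$ has length $\mu'$. Hence $\mu'\leq V$, and the part supported in $\Delta$ has length $V-\mu'$ and is annihilated by $s^{V-\mu'}$.

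The sheaves $\cT,\cH_1,\dots,\cH_d$ are supported in $\Delta\times U$ and are annihilated by $I_g$. By Lemmas \ref{l:family} and \ref{l:acyclic} they are annihilated by $s^{\theta/2}$. Since $K^0=K/tK$ there are exact sequences
\[
0\to\cH_q/t\cH_q\to\cH_q(K^0)\to\ker(t:\cH_{q-1}\to\cH_{q-1})\to0 .
\]
The kernel of $t$ on $\cH_0$ lies in $\cT$, by the flatness of $\cG$, and the assertion for $q\geq1$ follows. The last assertion follows from the exact sequence
$\cT/t\cT\to\cH_0(K^0)\to\cG/t\cG\to0$.
\end{proof}

\subsection{Effective membership}
For a box $Q$ with side lengths $n_i$ we write $\cO(Q)=\cO(n_1,\dots,n_d)$, and we identify its sections with the Laurent polynomials supported in $Q$. Multiplication by $s$ then becomes the inclusion of the sections of $\cO(Q)$ in those of $\cO(Q^{+1})$.

\begin{proof}[Proof of Theorem \ref{t:module}]
We have seen that $\mu\leq\mu'\leq V$. Let $h\in R\cL$ be supported in $P$. After a translation we may assume that $0\in P$.

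The module $R\cL/\sum Rf_j$ has dimension $\mu'-\mu$. The images in it of the spaces $\sum_{\|k\|_\infty\leq l}z^k\cL$ increase with $l$. If two consecutive images coincide then they are invariant under all $z_i^{\pm1}$, and so equal the whole module. Therefore $h=h_1+h_2$, where
\[
h_1\in\sum_{\|k\|_\infty\leq\mu'-\mu}z^k\cL,\qquad h_2\in\sum_jRf_j .
\]
The element $h_2$ is supported in $Q=P^{+(\mu'-\mu+dw)}$, and so is a section of $E(Q)$.

Let $Q'\supseteq Q$ be a box. Its sides have length at least $dw$, so by (B) each term of $K^0(Q')$ is a sum of line bundles of nonnegative multidegree. These have no higher cohomology, and hence
\begin{equation}\label{e:hyper}
\mathbb H^0(X,K^0(Q'))=H^0(X,E(Q'))\Big/\sum_jH^0(X,\cO(Q'))f_j .
\end{equation}
On the other hand this space maps to $H^0(X,\cH_0(K^0)(Q'))$. By the hypercohomology spectral sequence, the kernel has a filtration whose $d$ factors are subquotients of $H^q(X,\cH_q(K^0)(Q'))$, for $1\leq q\leq d$. Multiplication by $s$ respects the map and the filtration.

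The section of $\cH_0(K^0)(Q)$ defined by $h_2$ vanishes on $\bC_*^d$. By Lemma \ref{l:limit}, multiplication by $s^{V-\mu'+\theta}$ moves the class of $h_2$ into the kernel, and each further multiplication by $s^\theta$ moves it one step down the filtration. So $h_2$ is zero in \eqref{e:hyper} for $Q'=Q^{+(V-\mu'+(d+1)\theta)}$. Finally $Q'\subseteq P^{+r}$, because $dw+(d+1)\theta\leq(c_d-1)\sigma$.
\end{proof}

\begin{cor}\label{c:extend}
With $\cL$ and $r$ as in Theorem \ref{t:module}, suppose that $y:\bZ^d\to\bC^m$ annihilates $z^k\cL$ for all $k\in P^{+r}$. Then $y$ agrees on $P$ with a function which annihilates $R\cL$.
\end{cor}

\begin{proof}
Let $R^m_P$ be the space of elements supported in $P$. By the theorem $y$ annihilates $R^m_P\cap R\cL$. It therefore defines a functional on the image of $R^m_P$ in $R^m/R\cL$, and this functional extends to the whole quotient.
\end{proof}

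\section{The proofs of Theorems \ref{t:rigid}, \ref{t:depth} and \ref{t:dim}}

\begin{proof}[Proof of Theorem \ref{t:depth}]
The module dual to $\cF(\cC)$ is nonzero and finite-dimensional, so its relations involve every variable $z_i$. Thus all $w_i\geq1$.

Write $\gamma_e=\gamma_e^+-\gamma_e^-$, with coordinatewise positive and negative parts. For each $e\in F_e$ introduce a scalar function $y_e$, and replace \eqref{e:flex} by the two equations
\begin{equation}\label{e:split}
p(e)\cdot u(v,k)=y_e(k+\gamma_e^+),\qquad p(e)\cdot u(v',k)=y_e(k+\gamma_e^-).
\end{equation}
The first equation determines $y_e$. Given this, the second equation at $k$ is \eqref{e:flex} at $k-\gamma_e$. So the solution space of \eqref{e:split} is isomorphic to $\cF(\cC)$.

This system is of the type in Section \ref{s:modules}, with $m=dn+|F_e|$. We take $A_j=\{0\}$ for each velocity coordinate and $A_e=\{\gamma_e^+,\gamma_e^-\}$ for $y_e$, with the smallest containing boxes. The numbers $w_i$ of that section are then the cut numbers. To compare the volumes, note that the slice of $\operatorname{conv}\bigcup A_j\times\{\epsilon_j\}$ over the point with barycentric coordinates $\lambda$ is a translate of $\sum_e\lambda_e[0,\gamma_e]$. Its volume is
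\[
\sum_{|S|=d}|\det(\gamma_e)_{e\in S}|\prod_{e\in S}\lambda_e .
\]
Each product of $d$ distinct barycentric coordinates has integral $1/\nu!$ over the simplex, so the two definitions of $V$ agree. Hence $\mu=\dim\cF(\cC)\leq V$.

Let $r=V-\mu+(c_d-1)\sigma$ and let $u$ be a flex of $\cC(P^{+(r+w)})$. Extend $u$ by zero and define $y_e$ by the first equation of \eqref{e:split}. Since $\|\gamma_e\|_\infty\leq w$, the second equation holds for $k\in P^{+r}$. By Corollary \ref{c:extend}, $u$ agrees on $\cC(P)$ with a flex of $\cC$. Thus $\rho(\cC)\leq r+w\leq V-\mu+c_d\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Theorem \ref{t:depth} shows that (i) implies (iii). If (iii) holds then, by periodicity, a flex of $\cC$ is a rigid motion on each patch $\cC(k+P_0)$. The joints common to two neighbouring patches affinely span at least a hyperplane. A skew-symmetric matrix of rank at most one is zero, so the two rigid motions coincide. Hence the flex is a single rigid motion.
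\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
The space $\cF(\cC)$ is dual to the $R$-module $M$ whose generators are the coordinates of vectors $u_v$, for $v\in F_v$, and whose relations are $p(e)\cdot(u_v-z^{\gamma_e}u_{v'})$. The proof that $\dim M\leq V$ used no connection between the vectors $p(e)$ and the gains.

Let $N$ be a positive integer and choose $q_v\in N^{-1}\bZ^d$ for each $v$. Adjoining $\zeta_i=z_i^{1/N}$ to $R$ multiplies $\dim M$ by $N^d$. After the substitution $u_v=\zeta^{Nq_v}u_v'$ the relations have the same form, up to units, with gains $N(\gamma_e+q_{v'}-q_v)$. Dividing the resulting bound by $N^d$ gives
\[
\dim M\leq\sum_{|S|=d}|\det(\gamma_e+q_{v'}-q_v)_{e\in S}| .
\]
The inequality follows on letting $q_v$ tend to the coordinate vector of $p(v)$ in the basis $a_1,\dots,a_d$.

Now suppose that there is one joint and that there are $2d-1$ bars, any $d$ of which are independent. For $\omega\in\bC_*^d$ let $j=j(\omega)$ be the number of $e$ with $\omega^{\gamma_e}=1$, and localise $M$ at the maximal ideal $\mathfrak m$ of $\omega$. The other $2d-1-j$ relations are unit multiples of the vectors $p(e)$. If $j<d$ they force $M_{\mathfrak m}=0$, and so $M$ has finite support. If $j\geq d$ they leave $c=j-d+1$ generators, subject to $j$ relations with entries in $\mathfrak m$. Reducing modulo $\mathfrak m^c$ we find
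\[
\dim M_{\mathfrak m}\geq c\dim R/\mathfrak m^c-j\dim R/\mathfrak m^{c-1}
=c\binom jd-j\binom{j-1}d=\binom jd .
\]
For $|S|=d$ the equations $\omega^{\gamma_e}=1$, $e\in S$, have $|\det(\gamma_e)_{e\in S}|$ solutions. Hence $\dim M\geq\sum_\omega\binom{j(\omega)}{d}=V$. With one joint, $V$ is the right hand side of the inequality in the theorem.
\end{proof}

\section{Rigid crystals with deep surface flexes}\label{s:examples}
We now construct the frameworks of Theorem \ref{t:sharp}. The method is a linear, periodic analogue of Kempe's simulation of equations by linkages, for which see \cite{pow}. Write $\mathbf e_1,\dots,\mathbf e_d$ for the standard basis.

\subsection{Realising difference equations}
A \emph{delay system of type} $(q_1,\dots,q_d)$ has finitely many unknown scalar functions on $\bZ^d$ and two kinds of equation. There are finitely many homogeneous linear equations, with real constant coefficients, between the values of the unknowns at the same point $k$. Also, for each $i$, there are $q_i$ distinct \emph{delays}, which are equations of the form $y'(k)=y(k+\mathbf e_i)$.

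\begin{lem}\label{l:realise}
For each delay system there is a crystal framework $\cC$ with the following properties.

(i) The cut numbers are $q_i+\kappa_d$, the gains lie in $\{-1,0,1\}^d$, and $n$ is at most a constant, depending on $d$, times the total number of unknowns and terms in the system.

(ii) There is a first-order rigid subframework, the \emph{ground}, with joint set $\bZ^d$. The flexes of $\cC$ which vanish on the ground correspond bijectively to the solutions of the system. For each unknown $y$ some joint in cell $k$ has velocity $y(k)\tau$, where $\tau\neq0$ is a fixed vector.

(iii) Every solution on the half-space $k_1\geq0$ gives, in the same way, a flex of the subframework induced by the cells with $k_1\geq0$.
\end{lem}

\begin{proof}
The period lattice is $\bZ^d$, and each step is repeated periodically. The motif joints are $0$ and distinct points of the open unit cube.

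Form the ground by joining all pairs of points of $\bZ^d$ at $\ell^\infty$-distance $1$. Each unit cube then carries a complete graph, so the ground is first-order rigid. It contributes $3^{d-1}$ to each cut number. From now on we consider velocity fields which vanish on the ground. Add linearly independent joints $o_1,\dots,o_d$, each joined to $0,\mathbf e_1,\dots,\mathbf e_d$. These joints are fixed, and their bars add $d$ to each cut number.

Any further joint can now be fixed by joining it to $0,o_1,\dots,o_d$, using bars of gain zero. So the velocity of a joint $x$ can be confined to the complexification of any real subspace $\Pi$, by joining $x$ to nearby fixed joints in directions which span $\Pi^\perp$. For each unknown $y$ take a joint $x_y$ confined to the direction $\tau$, and write its velocity in cell $k$ as $y(k)\tau$. For generic $\tau$ a bar from $x_{y'}$ to $x_y+\mathbf e_i$ imposes exactly the delay $y'(k)=y(k+\mathbf e_i)$, and it adds $1$ to $w_i$.

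By taking partial sums as extra unknowns we may assume that the other equations have the form $\lambda_1y_1+\lambda_2y_2+\lambda_3y_3=0$, with $\lambda_j\in\bR$. For such an equation choose small vectors $\delta_1,\delta_2,\delta_3$ which have sum zero and span a plane $\Pi$. Take a generic joint $x$ confined to $\Pi$, and joints $x_j=x-\delta_j$. The vector $\xi_j=x_{y_j}-x_j$ is then independent of $\delta_j$, and $\xi_j\cdot\tau\neq0$. Confine $x_j$ to the direction of a vector $\tau_j$ with
\[
\xi_j\cdot\tau_j=\xi_j\cdot\tau,\qquad\delta_j\cdot\tau_j=\lambda_j,
\]
and join $x_j$ to $x_{y_j}$ and to $x$. The first bar gives $u(x_j)=y_j\tau_j$, and the second then gives $\delta_j\cdot u(x)=\lambda_jy_j$. These three equations for $u(x)$ have a solution, necessarily unique, if and only if $\sum\lambda_jy_j=0$. All of these bars have gain zero, and the assertions follow.
\end{proof}

Let $R_+=\bC[z_1,z_2^{\pm1},\dots,z_d^{\pm1}]$, and let $M_+$ be the $R_+$-module generated by the unknowns of a delay system, with its equations as relations.

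\begin{lem}\label{l:deep}
Suppose that $z_1^Dy=0$ and $z_1^{D-1}y\neq0$ in $M_+$, for some unknown $y$. Then the framework of Lemma \ref{l:realise} has depth at least $D$ and is not rigid at any radius less than $D$.
\end{lem}

\begin{proof}
The linear functionals on $M_+$ are the solutions on the half-space $k_1\geq0$, so one such solution has $y((D-1)\mathbf e_1)\neq0$. Let $P=(D-1)\mathbf e_1+P_0$. We obtain a flex of $\cC(P^{+(D-1)})$ which vanishes on the ground. A flex of $\cC$ agreeing with it on $\cC(P)$ would vanish on the whole ground, and so would give a solution on $\bZ^d$ with $y\neq0$. This is impossible since $z_1^Dy=0$.
\end{proof}

\subsection{The extremal systems}
Put $x_1=z_1$ and $x_i=z_i-1$ for $i\geq2$. The first system below adapts the Masser--Philippon example for the Nullstellensatz (see \cite{bro}). The second uses a counter in the manner of Mayr and Meyer \cite{may-mey}.

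\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) Let $q_i=w_i-\kappa_d$ and $D=q_1\cdots q_d$, and consider the equations
\[
(x_i^{q_i}-x_{i+1})y=0\quad(1\leq i<d),\qquad x_d^{q_d}y=0 .
\]
On introducing unknowns for $z_i^jy$, $1\leq j\leq q_i$, these become a delay system of type $(q_1,\dots,q_d)$ with $O_d(w)$ terms. Over $\bC[z]$ they present the module $\bC[z_1]/(z_1^D)$, with generator $y$. Each $x_i$ acts nilpotently, so $z_2,\dots,z_d$ act invertibly and this module is $M_+$. It vanishes when $z_1$ is inverted, so there is no nonzero solution on $\bZ^d$. The framework of Lemma \ref{l:realise} is therefore first-order rigid, and Lemma \ref{l:deep} applies.

(b) Let $l=d-2$, $\xi=x_{d-1}$ and $\eta=x_d$. For unknowns $y,h_1,\dots,h_l$ consider the equations
\[
\xi^Nh_i=y,\quad \eta h_i=x_i\xi h_i\quad(i\leq l),\qquad
\eta^Nh_i=x_{i+1}y\quad(i<l),\qquad\eta^Nh_l=0 .
\]
These can be written as a delay system with $lN$ delays in each of the last two directions and at most two in each other direction. So $V+\sigma=O_d(N^2)$.

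The $\bC[z]$-module which they present is graded, with $\xi,\eta$ of degree $1$, with $y,x_1,\dots,x_l$ of degree $0$, and with $h_i$ of degree $-N$. In degree $0$ the first two families of relations say exactly that $\xi^{N-j}\eta^jh_i=x_i^jy$ for $0\leq j\leq N$. The part of degree $0$ is therefore generated by $y$ and is isomorphic to
\[
\bC[x_1,\dots,x_l]/(x_1^N-x_2,\dots,x_{l-1}^N-x_l,\,x_l^N)=\bC[z_1]/(z_1^D),\qquad D=N^l .
\]
Thus $z_1^Dy=0$ and $z_1^{D-1}y\neq0$. The product of $z_1^{D-1}y$ with any monomial in $z_2,\dots,z_d$ has degree $0$ component $z_1^{D-1}y$, and so this element remains nonzero in $M_+$. Lemma \ref{l:deep} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:optimal}]
The displayed bounds follow from Theorems \ref{t:rigid} and \ref{t:sharp}(a), since $V\leq\prod w_i$ and $\prod(w_i-\kappa_d)\geq\prod w_i-\kappa_d\sigma$. Theorem \ref{t:sharp}(a), with equal cut numbers, also gives the lower bound of order $n^d$.

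For the upper bound, note that when the gains lie in $\{-1,0,1\}^d$ every class of bars is represented in $\cC(P_0)$. Choose at most $2^ddn$ bars whose rows span the row space of the rigidity matrix of this patch. Their translates form a spanning crystal subframework with the same flexes as $\cC$ and with cut numbers at most $2^ddn$. By Theorem \ref{t:rigid} it is rigid at radius $O_d(n^d)$, and hence so is $\cC$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bad-kit-pow} G. Badri, D. Kitson and S. C. Power, \emph{Crystal flex bases and the RUM spectrum}, arXiv:1807.00750.
\bibitem{bor-str} C. S. Borcea and I. Streinu, \emph{Periodic frameworks and flexibility}, Proc. R. Soc. A 466 (2010).
\bibitem{bro} W. D. Brownawell, \emph{Bounds for the degrees in the Nullstellensatz}, Ann. of Math. 126 (1987).
\bibitem{ein-laz} L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999).
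\bibitem{eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{her} M. I. Herrero, G. Jeronimo and J. Sabia, \emph{On degree bounds for the sparse Nullstellensatz}, arXiv:1812.05505.
\bibitem{jel} Z. Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. 162 (2005).
\bibitem{kas-pow} E. Kastis and S. C. Power, \emph{The first-order flexibility of a crystal framework}, arXiv:1802.00980.
\bibitem{kit-pow} D. Kitson and S. C. Power, \emph{The rigidity of infinite graphs}, arXiv:1310.1860.
\bibitem{kol} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988).
\bibitem{kus} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).
\bibitem{li} Z. Li, X. Meng, X. Su and L. Zhu, \emph{Sharp effective Nullstellensatz for projective Cohen--Macaulay schemes}, arXiv:2610.34946.
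\bibitem{lip-sat} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. 28 (1981).
\bibitem{mal-the} J. Malestein and L. Theran, \emph{Ultrarigid periodic frameworks}, arXiv:1404.2319.
\bibitem{may-mey} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982).
\bibitem{pow} S. C. Power, \emph{Elementary proofs of Kempe universality}, arXiv:1511.09002.
\bibitem{som} M. Sombra, \emph{A sparse effective Nullstellensatz}, Adv. Appl. Math. 22 (1999).
\bibitem{wul} E. Wulcan, \emph{Sparse effective membership problems via residue currents}, arXiv:0903.3618.
\end{thebibliography}

\end{document}
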